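\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\Aut}{\mathrm{Aut}(q,n)}
\newcommand{\AutZ}{\mathrm{Aut}_{\zero}(q,n)}
\newcommand{\T}{^{\mathsf{T}}}
\newcommand{\dd}{\overline{d}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{A short proof of the semidefinite lower bound for covering codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The covering number $K_q(n,r)$ is the least number of Hamming balls of radius $r$ needed to cover all $q$-ary words of length $n$. Gijswijt and Polak (2025) bounded $K_q(n,r)^3$ from below by a semidefinite program. To bring it to polynomial size they used the block diagonalizations of the binary and nonbinary Terwilliger algebras.

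We give a self-contained proof of their bound, in both its unreduced and its reduced form, for all $q\geq 2$ at once. Each block of the program comes from a single tensor product vector, and its coefficients come from the binomial theorem. The matrix cut inequalities turn out to be entrywise inequalities for the Lasserre matrix, so they need no reduction of their own. A short extremal argument shows that the reduction preserves the optimum. No representation theory or structure theory of matrix algebras is used.
\end{abstract}

\section{Introduction}
Fix integers $q\geq 2$ and $n\geq 1$, and let $\E=(\Z/q\Z)^n$ be the set of $q$-ary words of length $n$. We write $d(\uu,\vv)$ for the number of positions in which two words differ, and $|\uu|=d(\zero,\uu)$ for the \emph{weight} of $\uu$. The isometry group $\Aut$ is generated by the permutations of the positions and the permutations of the symbols in a single position. The stabilizer of $\zero$ is denoted by $\AutZ$.

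A \emph{code} is a set $C\subseteq\E$, and its \emph{covering radius} is the largest distance from a word to $C$. We are interested in lower bounds on $K_q(n,r)$, the smallest size of a code with covering radius $r$. The standard reference is~\cite{CHLL97}.

\paragraph{Linear inequalities}
Let $\lambda_0,\ldots,\lambda_n\geq 0$ and $\beta>0$. A code $C$ \emph{satisfies} $(\lambda_0,\ldots,\lambda_n)\beta$ if
\[
\sum_{\ww\in C}\lambda_{d(\vv,\ww)}\geq\beta\qquad\text{for all }\vv\in\E.
\]
For codes of covering radius $r$ one can take $\lambda_0=\cdots=\lambda_r=\beta=1$ and all other $\lambda_i$ zero. Summing over $\vv$ then gives the sphere covering bound. Further valid systems were found by Van Wee~\cite{vW88} and others; see~\cite[Chapter~6]{CHLL97}.

\paragraph{Semidefinite bounds}
Schrijver~\cite{Sch05} bounded error-correcting codes by a semidefinite program (SDP) in the distribution of triples of codewords. Gijswijt~\cite{Gij05} carried this over to covering codes, using the matrix cuts of Lov\'asz and Schrijver~\cite{LS91}. Gijswijt and Polak~\cite{GP25} added a constraint from Lasserre's hierarchy~\cite{Las02} and an objective function that measures $|C|^3$. They obtained many record bounds for $q\leq 5$, and Marosi~\cite{Mar26} has since used their program for $6\leq q\leq 21$.

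The theorem of Gijswijt and Polak has an unreduced form \cite[Theorem~2.5]{GP25} and two forms of polynomial size, for $q=2$ and for $q\geq 3$ \cite[Theorems~4.9 and~4.18]{GP25}. The first is proved by averaging. The difficulty lies in the other two, which are the ones used in computations. Their proofs rest on explicit $*$-isomorphisms from the Terwilliger algebras to direct sums of matrix algebras, due to Schrijver~\cite{Sch05} and to Gijswijt, Schrijver and Tanaka~\cite{GST06}. These are then extended to bordered matrices through summation identities and Schur complements, and two families of intersection numbers are computed in each case. Other proofs of the binary isomorphism use the representations of the symmetric group~\cite{Val09} or symmetric Jordan bases~\cite{Sri10}. Gijswijt~\cite{Gij09} derives both isomorphisms from the theory of Specht modules.

We prove all three forms without these isomorphisms. A lower bound only requires that codes satisfy the reduced constraints, so it is enough to write each block as $U\T AU$ with $A$ positive semidefinite. For this the column spaces of the matrices $U$ need not be shown to be invariant, irreducible or exhaustive. What remains is one identity for the coefficients, Lemma~\ref{lem:alpha}, which reduces to a computation on words of length one and two. The border needs no extra identity, and Lemma~\ref{lem:cuts} removes one of the two families of intersection numbers.

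The closest earlier work is~\cite{Gij09}. For $q=2$ the columns of our matrices $U$ are, up to scaling and the order of the positions, the tableau vectors used there. The idea of reading block entries off a product of polynomials comes from that paper and from~\cite{LPS17}. That the border can be read off explicit vectors goes back to Laurent~\cite{Lau07}; see also~\cite[Remark~3.1]{GP25}. Our proof of the unreduced bound is the averaging argument of~\cite{Sch05,Gij05,GP25}, carried out once for all constraints in the usual language of moment functionals~\cite{Las02,Lau03}. We obtain no new numerical bounds.

\paragraph{Outline of the paper}
Section~\ref{sec:sdp} proves the unreduced bound, Theorem~\ref{thm:unreduced}. Section~\ref{sec:blocks} passes from an invariant matrix to its blocks. Section~\ref{sec:reduced} proves the reduced bound, Theorem~\ref{thm:reduced}. Section~\ref{sec:converse} serves only to show that the two programs have the same optimum, and neither bound depends on it.

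\section{The unreduced SDP bound}\label{sec:sdp}
We work over the reals and write $A\succeq 0$ if $A$ is positive semidefinite. For a symmetric matrix $A$ and a number $c$, put
\[
R(c,A)=\begin{pmatrix}c&(\diag A)\T\\ \diag A&A\end{pmatrix}.
\]
Fix a system $(\lambda_0,\ldots,\lambda_n)\beta$. Call $M'\in\R^{\E\times\E}$ \emph{admissible} if $M'_{\uu,\vv}$ depends only on the $\Aut$-orbit of the set $\{\zero,\uu,\vv\}$. For such a matrix define
\begin{gather*}
M_{\uu,\vv}=M'_{\zero,\vv-\uu},\qquad M''=M-M',\qquad
N_{\uu,\vv}=\sum_{\ww\in\E}\lambda_{|\ww|}M'_{\uu-\ww,\vv-\ww}-\beta M_{\uu,\vv},\\
\rho=M'_{\zero,\zero},\qquad \kappa=\rho\sum_{d=0}^n\tbinom nd(q-1)^d\lambda_d-\beta .
\end{gather*}
An admissible matrix is \emph{feasible} if, for all $\uu,\vv\in\E$, it satisfies the basic inequalities
\begin{equation}\label{eq:basic}
0\leq M'_{\uu,\vv}\leq M'_{\uu,\uu},\qquad 0\leq M''_{\uu,\vv}\leq M''_{\uu,\uu},
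\end{equation}
the semidefinite constraints
\begin{equation}\label{eq:psd}
M'\succeq 0,\qquad R(1-\rho,M'')\succeq 0,\qquad R(\kappa,N)\succeq 0,
\end{equation}
and the matrix cut inequalities
\begin{equation}\label{eq:cuts}
\begin{aligned}
\sum_{\ww}\lambda_{d(\vv,\ww)}M'_{\uu,\ww}&\geq\beta M'_{\uu,\uu},\quad&
\sum_{\ww}\lambda_{d(\vv,\ww)}(M'_{\ww,\ww}-M'_{\uu,\ww})&\geq\beta(\rho-M'_{\uu,\uu}),\\
\sum_{\ww}\lambda_{d(\vv,\ww)}M''_{\uu,\ww}&\geq\beta M''_{\uu,\uu},\quad&
\sum_{\ww}\lambda_{d(\vv,\ww)}(M''_{\ww,\ww}-M''_{\uu,\ww})&\geq\beta(1-\rho-M''_{\uu,\uu}).
\end{aligned}
\end{equation}
These are the conditions of \cite[Propositions~2.1, 2.2 and~2.4]{GP25}. The invariance of $M$ under $\Aut$ and of $M',M'',N$ under $\AutZ$, also listed there, follows from admissibility. The feasible set is compact, since it is closed and $0\leq M'_{\uu,\vv}\leq M'_{\uu,\uu}=M'_{\zero,\uu}\leq\rho\leq 1$.

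Let $\xi_\uu$, for $\uu\in\E$, be the coordinate functions on $\{0,1\}^\E$, so that $\xi_\uu^2=\xi_\uu$. The products of at most three distinct $\xi_\uu$ form a basis of the polynomial functions of degree at most $3$. Hence the rule $M'_{\uu,\vv}=L(\xi_\zero\xi_\uu\xi_\vv)$ identifies the admissible matrices with the $\Aut$-invariant linear functionals $L$ on this space that have $L(1)=1$. Put
\[
s_\vv=\sum_{\ww\in\E}\lambda_{d(\vv,\ww)}\xi_\ww-\beta,
\]
and let $z$ be the column vector consisting of $1$ followed by the $\xi_\uu$. We apply $L$ to matrices entrywise.

\begin{proposition}[The constraints in terms of $L$]\label{prop:L}
For every admissible $M'$ the following hold.
\begin{enumerate}[\upshape(i)]
\item $R(\rho,M')=L(\xi_\zero\,zz\T)$, \ $R(1-\rho,M'')=L((1-\xi_\zero)\,zz\T)$ \ and \ $R(\kappa,N)=L(s_\zero\,zz\T)$.
\item The inequalities~\eqref{eq:cuts} say that $L(s_\vv\pi)\geq 0$ for $\pi=\xi_\zero\xi_\uu$, $\xi_\zero(1-\xi_\uu)$, $(1-\xi_\zero)\xi_\uu$ and $(1-\xi_\zero)(1-\xi_\uu)$.
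\end{enumerate}
\end{proposition}
\begin{proof}
Translation invariance gives $L(\xi_\uu)=\rho$, $L(\xi_\uu\xi_\vv)=M_{\uu,\vv}$ and $L(\xi_\uu\xi_\vv\xi_\ww)=M'_{\uu-\ww,\vv-\ww}$. Multiply out and substitute these values.
\end{proof}

\begin{theorem}[Unreduced bound, {\cite[Theorem~2.5]{GP25}}]\label{thm:unreduced}
If $(\lambda_0,\ldots,\lambda_n)\beta$ holds for all codes of covering radius $r$, then
\[
K_q(n,r)^3\geq\min\Big\{q^n\sum_{\uu,\vv\in\E}M'_{\uu,\vv}\ \Big|\ M'\text{ feasible}\Big\}.
\]
\end{theorem}
\begin{proof}
Let $C$ have covering radius $r$, and let $L$ average a function over the incidence vectors of the codes $\sigma C$, where $\sigma\in\Aut$. At each of these points every $s_\vv$ is nonnegative, so Proposition~\ref{prop:L}(ii) gives~\eqref{eq:cuts}. By part~(i), the three bordered matrices are nonnegative combinations of matrices $zz\T$ in which $z$ is a $0,1$-vector. Such a matrix is positive semidefinite, and each entry lies between $0$ and the diagonal entry of its row. This gives~\eqref{eq:basic} and~\eqref{eq:psd}. Finally, $\sum_\uu\xi_\uu=|C|$ at each of the points, so
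\[
|C|^3=\sum_{\uu,\vv,\ww}L(\xi_\uu\xi_\vv\xi_\ww)=q^n\sum_{\uu,\vv}M'_{\uu,\vv}.\qedhere
\]
\end{proof}

\section{The blocks of an invariant matrix}\label{sec:blocks}
The \emph{type} of a pair of words is $\dd(\uu,\vv)=(i,j,t,p)$, where $i=|\uu|$, $j=|\vv|$, $t$ counts the positions in which both words are nonzero, and $p$ counts those in which they are nonzero and equal. After permuting the nonzero symbols in each position, every pair $(\uu_\ell,\vv_\ell)$ is one of the following.
\begin{equation}\label{eq:patterns}
\begin{array}{l|ccccc}
\text{pair of symbols}&(0,0)&(1,0)&(0,1)&(1,1)&(1,2)\\\hline
\text{number of positions}&n-i-j+t&i-t&j-t&p&t-p
\end{array}
\end{equation}
So the types label the $\AutZ$-orbits of pairs, $d(\uu,\vv)=i+j-t-p$, and the number of pairs of a given type is
\[
\gamma_{i,j}^{t,p}=\frac{n!\,(q-1)^{i+j-t}(q-2)^{t-p}}{(n-i-j+t)!\,(i-t)!\,(j-t)!\,p!\,(t-p)!}.
\]
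Let $I(q,n)$ be the set of types that occur. For $q=2$ they all have $p=t$, and we use $0^0=1$. For a real array $y=(y_{i,j}^{t,p})$ indexed by $I(q,n)$, let $A(y)$ be the $\E\times\E$ matrix with entry $y_{i,j}^{t,p}$ at every pair of type $(i,j,t,p)$. These are exactly the $\AutZ$-invariant matrices.

The reduced programs are written with the following coefficients from~\cite{Sch05,GST06}:
\begin{align*}
\beta_{i,j,k}^{m,t}&=\sum_{\ell}(-1)^{\ell-t}\tbinom{\ell}{t}\tbinom{m-2k}{\ell-k}\tbinom{m-k-\ell}{i-\ell}\tbinom{m-k-\ell}{j-\ell},\\
\alpha(i,j,t,p,a,k)&=\beta_{i-a,j-a,k-a}^{n-a,t-a}\,(q-1)^{\frac12(i+j)-t}\sum_{\ell}(-1)^{a-\ell}\tbinom{a}{\ell}\tbinom{t-a}{p-\ell}(q-2)^{t-a-p+\ell}.
\end{align*}
A term is omitted unless each of its binomial coefficients $\binom{m'}{m''}$ has $0\leq m''\leq m'$. From now on $(a,k)$ ranges over the integer pairs with $0\leq a\leq k\leq n+a-k$, where $a=0$ if $q=2$. Define the \emph{blocks} and the \emph{bordered block} of $y$ by
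\[
\Phi_{a,k}(y)=\Big(\sum_{t,p}\alpha(i,j,t,p,a,k)\,y_{i,j}^{t,p}\Big)_{i,j=k}^{n+a-k},\qquad
\Psi(c,y)=\begin{pmatrix}c&\delta\T\\ \delta&\Phi_{0,0}(y)\end{pmatrix},
\]
where $\delta_i=\binom ni(q-1)^{i/2}y_{i,i}^{i,i}$ for $i=0,\ldots,n$.

\subsection{One product vector for each block}
Let $e_0,\ldots,e_{q-1}$ be the standard basis of $\R^q$ and put $\theta=\sqrt{q-1}$. Define
\[
e=\frac{e_1+\cdots+e_{q-1}}{\theta},\qquad g=\frac{e_1-e_2}{\sqrt2},\qquad h=\frac{e_0\otimes e-e\otimes e_0}{\sqrt2},
\]
where $g$ is needed only for $q\geq 3$, and
\[
f_{a,k}=g^{\otimes a}\otimes h^{\otimes(k-a)}\otimes(e_0+e)^{\otimes(n+a-2k)}\in(\R^q)^{\otimes n}=\R^\E.
\]

\begin{lemma}\label{lem:alpha}
For every $(i,j,t,p)\in I(q,n)$ we have
\[
\sum_{\dd(\uu,\vv)=(i,j,t,p)}f_{a,k}(\uu)f_{a,k}(\vv)=\alpha(i,j,t,p,a,k).
\]
\end{lemma}
\begin{proof}
Give a pair of type $(i,j,t,p)$ the monomial $X^iY^jT^tP^p$. For words of length one these monomials form a $q\times q$ matrix $B$. It has $B_{0,0}=1$, the other entries of column $0$ are $X$, and the other entries of row $0$ are $Y$. The remaining entries are $XYTP$ on the diagonal and $XYT$ off it. Types add over positions, so for words of length $n$ the monomials form the matrix $B^{\otimes n}$. The sum in the lemma is therefore the coefficient of $X^iY^jT^tP^p$ in $F=f_{a,k}\T B^{\otimes n}f_{a,k}$.

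Put $Z=T(P+q-2)/\theta^2$. Then $e_0\T Be_0=1$, $e\T Be_0=\theta X$, $e_0\T Be=\theta Y$ and $e\T Be=\theta^2XYZ$. The three kinds of factor in $f_{a,k}$ thus contribute
\begin{align*}
g\T Bg&=XYT(P-1),\\
h\T(B\otimes B)h&=\theta^2XY(Z-1),\\
(e_0+e)\T B(e_0+e)&=\theta^2XY(Z-1)+(1+\theta X)(1+\theta Y).
\end{align*}
With $b=k-a$ and $m=n-a$, these occur in $F$ with exponents $a$, $b$ and $m-2b$. By the binomial theorem,
\begin{align*}
F&=\big(XYT(P-1)\big)^a\sum_{\ell=b}^{m-b}\tbinom{m-2b}{\ell-b}(Z-1)^\ell\,(\theta X)^\ell(1+\theta X)^{m-b-\ell}\,(\theta Y)^\ell(1+\theta Y)^{m-b-\ell}\\
&=\big(XYT(P-1)\big)^a\sum_{i,j,t\geq a}\beta_{i-a,j-a,b}^{m,t-a}\,(\theta X)^{i-a}(\theta Y)^{j-a}Z^{t-a}\\
&=\sum_{i,j,t\geq a}\beta_{i-a,j-a,b}^{m,t-a}\,\theta^{i+j-2t}\,X^iY^jT^t\,(P-1)^a(P+q-2)^{t-a}.
\end{align*}
The coefficient of $P^p$ in $(P-1)^a(P+q-2)^{t-a}$ is the sum in the definition of $\alpha$.
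\end{proof}

The words on which $f_{a,k}$ is nonzero have weights from $k$ to $n+a-k$. Let $U_{a,k}$ be the matrix whose column $i$, for $k\leq i\leq n+a-k$, equals $f_{a,k}$ on the words of weight $i$ and is zero elsewhere.

\begin{proposition}[Semidefiniteness of the blocks]\label{prop:blocks}
Let $A(y)$ be symmetric and let $c\in\R$.
\begin{enumerate}[\upshape(i)]
\item If $A(y)\succeq 0$, then $\Phi_{a,k}(y)\succeq 0$ for all $(a,k)$.
\item If $R(c,A(y))\succeq 0$, then $\Psi(c,y)\succeq 0$, and $\Phi_{a,k}(y)\succeq 0$ for all $(a,k)$ with $k>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $f_{0,0}$ equals $\theta^{-i}$ on each of the $\binom ni\theta^{2i}$ words of weight $i$, we have $U_{0,0}\T\diag A(y)=\delta$. Together with Lemma~\ref{lem:alpha} this gives
\begin{equation}\label{eq:compress}
\Phi_{a,k}(y)=U_{a,k}\T A(y)U_{a,k},\qquad
\Psi(c,y)=\begin{pmatrix}1&0\\0&U_{0,0}\end{pmatrix}\T R(c,A(y))\begin{pmatrix}1&0\\0&U_{0,0}\end{pmatrix}.
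\end{equation}
Both claims follow.
\end{proof}

\subsection{The converse}\label{sec:converse}
To see that the blocks lose nothing, we choose an eigenvector that is as antisymmetric as possible. This is an elementary substitute for the column antisymmetrizers in~\cite{Gij09}. Kurpisz, Lepp\"anen and Mastrolilli~\cite{KLM14} use symmetrized eigenvectors for a related purpose.

\begin{proposition}\label{prop:converse}
Both implications in Proposition~\ref{prop:blocks} are equivalences.
\end{proposition}
\begin{proof}
We treat (ii); for (i), leave out the border. Index the first row and column of $R=R(c,A(y))$ by a point $*$ that is fixed by $\AutZ$. Suppose that $R$ has a negative eigenvalue. Its eigenspace $V$ is invariant under $\AutZ$, because $R$ is.

A \emph{symbol swap} exchanges two nonzero symbols in one position, and a \emph{position swap} exchanges two positions. Choose a nonzero $f\in V$ and a possibly empty set $\Sigma$ of swaps, on pairwise disjoint sets of positions, with $\tau f=-f$ for all $\tau\in\Sigma$. Make this choice so that the number $a$ of symbol swaps is maximal and, subject to that, the number $b$ of position swaps is maximal. Put $k=a+b$. After applying an element of $\AutZ$, we may assume that the symbol swaps exchange $1$ and $2$ in positions $1,\ldots,a$, and that the position swaps act on the next $b$ consecutive pairs of positions.

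Let $\tau$ be a symbol swap in a position beyond $a$. Then $f-\tau f\in V$ is negated by $\tau$, and also by the symbol swaps in $\Sigma$, which commute with $\tau$. Maximality of $a$ forces $\tau f=f$. Likewise, if $\tau$ exchanges two positions beyond $a+2b$, then $f-\tau f$ is negated by $\tau$ and by all of $\Sigma$, so maximality of $b$ forces $\tau f=f$. Thus $f$ shares three properties with $f_{a,k}$: it is negated by each swap in $\Sigma$, it does not distinguish between nonzero symbols beyond position $a$, and it is symmetric in the positions beyond $a+2b$.

A vector with these properties vanishes at a word unless the first $a$ symbols lie in $\{1,2\}$ and each of the $b$ pairs holds exactly one nonzero symbol. The words of this form are precisely those on which $f_{a,k}$ is nonzero. The swaps above take any such word of weight $i$ to $1^a(01)^b1^{i-k}0^{n+a-k-i}$. Hence $f$ is a multiple of $f_{a,k}$ on the words of each weight, that is, $f|_\E=U_{a,k}\zeta$ for some vector $\zeta$.

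If $k>0$, then $\Sigma$ is nonempty, so $f(*)=0$, and~\eqref{eq:compress} gives $\zeta\T\Phi_{a,k}(y)\zeta=f\T Rf<0$. If $k=0$, then by~\eqref{eq:compress} the quadratic form of $\Psi(c,y)$ takes the value $f\T Rf<0$ at $(f(*),\zeta)$.
\end{proof}

\section{The reduced SDP bound}\label{sec:reduced}
An admissible matrix is $\AutZ$-invariant, so we may write $M'=A(x)$. Three lemmas express the remaining data of the program in terms of $x$.

\begin{lemma}[Symmetry]\label{lem:sym}
The matrix $A(x)$ is admissible if and only if $x_{i,j}^{t,p}$ depends only on $t-p$ and the multiset $\{i,\,j,\,i+j-t-p\}$.
\end{lemma}
\begin{proof}
Let $\dd(\uu,\vv)=(i,j,t,p)$. The distances between $\zero,\uu,\vv$ are $i$, $j$ and $i+j-t-p$, and there are $t-p$ positions in which the three symbols are distinct. These four invariants determine the type, and hence the orbit of the ordered triple. Reordering the triple keeps $t-p$ and realizes every permutation of the distances. So the condition says that $A(x)_{\uu,\vv}$ depends only on the orbit of the multiset $\{\zero,\uu,\vv\}$. Passing to sets changes nothing, because the isometry $\ww\mapsto\uu-\ww$ takes $\{\zero,\zero,\uu\}$ to $\{\uu,\uu,\zero\}$.
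\end{proof}

\begin{lemma}[Matrix cuts as entrywise inequalities]\label{lem:cuts}
An admissible matrix satisfies~\eqref{eq:cuts} for all $\uu,\vv$ if and only if
\[
0\leq N_{\uu,\vv}\leq N_{\uu,\uu}\quad\text{and}\quad N_{\uu,\uu}+N_{\vv,\vv}-N_{\uu,\vv}\leq\kappa\qquad\text{for all }\uu,\vv\in\E.
\]
\end{lemma}
\begin{proof}
Translate the polynomials in Proposition~\ref{prop:L}(ii) by $-\vv$, which does not change their values under $L$. Then $s_\vv$ becomes $s_\zero$, and $(\zero,\uu)$ becomes $(\uu',\vv')=(-\vv,\uu-\vv)$, which runs through all pairs of words. By Proposition~\ref{prop:L}(i), the four values are
\[
N_{\uu',\vv'},\qquad N_{\uu',\uu'}-N_{\uu',\vv'},\qquad N_{\vv',\vv'}-N_{\uu',\vv'},\qquad \kappa-N_{\uu',\uu'}-N_{\vv',\vv'}+N_{\uu',\vv'}.
\]
As $N$ is symmetric, the second and third give the same family of inequalities.
\end{proof}

For a pair $(\uu,\vv)$ of type $(i,j,t,p)$, let $\eta^{(i,j,t,p)}_{(i',j',t',p'),d}$ count the words $\ww$ with $|\ww|=d$ and $\dd(\uu-\ww,\vv-\ww)=(i',j',t',p')$.

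\begin{lemma}[Intersection numbers]\label{lem:eta}
This number is the coefficient of $D^dX^{i'}Y^{j'}T^{t'}P^{p'}$ in
\begin{multline*}
\big(1+(q-1)DXYTP\big)^{n-i-j+t}\big(X+DY+(q-2)DXYT\big)^{i-t}\big(Y+DX+(q-2)DXYT\big)^{j-t}\\
\cdot\big(XYTP+D+(q-2)DXYTP\big)^{p}\big(XYT+DX+DY+(q-3)DXYT\big)^{t-p}.
\end{multline*}
\end{lemma}
\begin{proof}
With $B$ as in the proof of Lemma~\ref{lem:alpha}, the generating polynomial of these counts is
\[
\sum_{\ww\in\E}D^{|\ww|}(B^{\otimes n})_{\uu-\ww,\vv-\ww}=\prod_{\ell=1}^n\Big(B_{\uu_\ell,\vv_\ell}+D\sum_{w\neq 0}B_{\uu_\ell-w,\vv_\ell-w}\Big).
\]
A factor depends only on which of $0,\uu_\ell,\vv_\ell$ coincide. The five cases in~\eqref{eq:patterns} give the five stated factors, in that order.
\end{proof}

For admissible $M'=A(x)$, the definitions in Section~\ref{sec:sdp} now read $\rho=x_{0,0}^{0,0}$, $M''=A(\bar x)$ and $N=A(\nu)$, where
\[
\bar x_{i,j}^{t,p}=x_{i+j-t-p,0}^{0,0}-x_{i,j}^{t,p},\qquad
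\nu_{i,j}^{t,p}=\sum_{d=0}^n\lambda_d\sum_{i',j',t',p'}\eta^{(i,j,t,p)}_{(i',j',t',p'),d}\,x_{i',j'}^{t',p'}-\beta x_{i+j-t-p,0}^{0,0}.
\]
As before, $\kappa=\rho\sum_d\binom nd(q-1)^d\lambda_d-\beta$.

\begin{theorem}[Reduced bound, {\cite[Theorems~4.9 and~4.18]{GP25}}]\label{thm:reduced}
Let $q\geq 2$. If $(\lambda_0,\ldots,\lambda_n)\beta$ holds for all codes of covering radius $r$, then
\[
K_q(n,r)^3\geq\min_x\ q^n\sum_{(i,j,t,p)\in I(q,n)}\gamma_{i,j}^{t,p}\,x_{i,j}^{t,p},
\]
where $x$ runs over the real arrays indexed by $I(q,n)$ such that, for all types $(i,j,t,p)$,
\begin{enumerate}[\upshape(i)]
\item $x_{i,j}^{t,p}$ depends only on $t-p$ and the multiset $\{i,\,j,\,i+j-t-p\}$;
\item $0\leq x_{i,j}^{t,p}\leq x_{i,i}^{i,i}$ and $0\leq\bar x_{i,j}^{t,p}\leq\bar x_{i,i}^{i,i}$;
\item the matrices $\Phi_{0,0}(x)$, $\Psi(1-\rho,\bar x)$ and $\Psi(\kappa,\nu)$ are positive semidefinite, and so are $\Phi_{a,k}(x)$, $\Phi_{a,k}(\bar x)$ and $\Phi_{a,k}(\nu)$ for all $(a,k)$ with $k>0$;
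\item $0\leq\nu_{i,j}^{t,p}\leq\nu_{i,i}^{i,i}$ and $\nu_{i,i}^{i,i}+\nu_{j,j}^{j,j}-\nu_{i,j}^{t,p}\leq\kappa$.
\end{enumerate}
Moreover, this minimum equals the one in Theorem~\ref{thm:unreduced}.
\end{theorem}
\begin{proof}
Let $M'=A(x)$ be feasible. Then (i) holds by Lemma~\ref{lem:sym}, (ii) restates~\eqref{eq:basic}, (iii) follows from~\eqref{eq:psd} by Proposition~\ref{prop:blocks}, and (iv) holds by Lemma~\ref{lem:cuts}. The two objective functions agree because $\gamma_{i,j}^{t,p}$ counts the pairs of type $(i,j,t,p)$. So the bound follows from Theorem~\ref{thm:unreduced}.

Conversely, if $x$ satisfies (i)--(iv), then $A(x)$ is feasible by the same two lemmas and Proposition~\ref{prop:converse}. Hence the minima are equal.
\end{proof}

\begin{remark}[Identification with the programs of Gijswijt and Polak]
For $q\geq 3$, conditions (i) and (ii) are those of \cite[Proposition~4.11]{GP25}, and (iii) consists of those of \cite[Propositions~4.12 and~4.14]{GP25}. The inequalities of \cite[Proposition~4.17]{GP25} are~\eqref{eq:cuts} with the words $\ww$ grouped according to $\dd(\uu,\ww)$ and $d(\vv,\ww)$; the intersection numbers there are by definition the sizes of the groups. Given (i), Lemma~\ref{lem:cuts} shows that these inequalities are equivalent to~(iv). For $q=2$ we have $p=t$, $a=0$ and $\alpha(i,j,t,t,0,k)=\beta^{n,t}_{i,j,k}$, and we recover the conditions of \cite[Propositions~4.2, 4.3, 4.5 and~4.8]{GP25} in the same way. In both cases the feasible region and the objective function are therefore exactly those of~\cite{GP25}.
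\end{remark}

\begin{remark}[Several systems of inequalities]
The functional $L$ in the proof of Theorem~\ref{thm:unreduced} depends only on the code. Both theorems thus remain true when the constraints of several valid systems $(\lambda_0,\ldots,\lambda_n)\beta$ are imposed together, as in the binary computations of~\cite{GP25}.
\end{remark}

\end{document}
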